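\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsxtra}

\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\Hardy}{\mathbb H}
\newcommand{\eul}{\mathbf e}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\av}{\operatorname{av}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[The end-periodic de Rham complex]{The de Rham complex on manifolds with periodic ends: all weights and infinite dimensional homology}
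\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Mrowka, Ruberman and Saveliev computed the index of the exponentially weighted de Rham complex on a manifold with a periodic end, assuming that the homology of the manifold is finite dimensional and that the weight is not exceptional. We remove both assumptions. For every weight, we describe the harmonic forms topologically and compute their regularized dimension in each degree. The resulting index satisfies a formula of Atiyah--Patodi--Singer type, whose periodic $\eta$-invariant is a derivative of averaged analytic torsion.
\end{abstract}
\maketitle

\section{Introduction}
On a closed oriented Riemannian manifold, the exterior derivative has closed image in $L^2$, and the dimensions of the spaces of harmonic forms are the Betti numbers. Their alternating sum is the index of the de Rham complex, and it equals the integral of the Euler form $\eul$. This paper determines what becomes of these facts on an arbitrary oriented manifold with a periodic end.

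Let $X$ be a closed oriented Riemannian $n$-manifold, and $\tilde X\to X$ an infinite cyclic cover with generating translation $\tau$. Fix a smooth function $f:\tilde X\to\R$ with $f\circ\tau=f+1$ and with regular value $0$. Put $\tilde X_+=\{f\ge0\}$ and $W=\{0\le f\le1\}$. A manifold with a periodic end is an oriented Riemannian manifold $M=Z\cup\tilde X_+$, where $Z$ is compact and the metric on $\tilde X_+$ is lifted from $X$. Extend $f$ to $M$ so that $f\le0$ on $Z$. For $\delta\in\R$, let $\Omega^*_\delta(M)$ be the complex of complex valued forms that are $L^2$ with respect to $e^{2\delta f}dx$, with $d$ taken on its maximal domain. Its spaces of harmonic forms are $\HH^k_\delta(M)=\ker d\cap(\im d)^\perp$.

All homology will have complex coefficients. Letting $t$ act as $\tau_*^{-1}$ makes $H_k(\tilde X)$ a finitely generated module over $\Lambda=\C[t,t^{-1}]$. Denote its rank by $b_k$, its torsion submodule by $T_k$, and the characteristic polynomial of $t$ on $T_k$ by $A_k(t)$. A weight $\delta$ is \emph{exceptional} if $e^\delta=|\lambda|$ for a root $\lambda$ of some $A_k$. (Using the other generator for $t$ would invert the roots.)

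Building on Taubes \cite{taubes} and Miller \cite{miller}, Mrowka, Ruberman and Saveliev \cite{mrs} proved the following, stated here in our normalization. If $H_*(M)$ is finite dimensional, that is, if all $b_k$ vanish, then $\Omega^*_\delta(M)$ is Fredholm for non-exceptional $\delta$, and each root of $A_k$ contributes $(-1)^{k+1}$ times its multiplicity to the jump of the index. Ma \cite{ma} extended the jump formula to first order elliptic complexes, again between Fredholm weights. The index theorem of \cite{mrs2} covers Dirac operators which are not Fredholm in $L^2$, provided their spectral set is discrete. None of these results applies if some $b_k$ is positive, as happens whenever $\chi(X)\neq0$. In that case the spectral set is all of $\C^*$, and no weight is Fredholm.

We impose no condition on $H_*(M)$ or on $\delta$. Given $\delta$, write
\[
T_k=T_k^<\oplus T_k^=\oplus T_k^>,\qquad T_k^\le=T_k^<\oplus T_k^=,
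\]
where the summands collect the generalized eigenspaces of $t$ with $|\lambda|$ less than, equal to, and greater than $e^\delta$. A torsion class can be represented by cycles arbitrarily far out on the end, and this defines a linear map $j:T_k\to H_k(M)$; see Section \ref{S:end}. Let $H^k(M)_\delta$ consist of the classes $\alpha\in H^k(M)$ such that
\[
\sum_{N\gg0}e^{2\delta N}\,|\langle\alpha,\tau^Nc\rangle|^2<\infty\quad\text{for every $k$-cycle $c$ in $\tilde X$.}
\]

\begin{theorem}\label{T:one}
Let $M$ be any manifold with a periodic end, and let $\delta\in\R$. The operator $d:\Omega^k_\delta(M)\to\Omega^{k+1}_\delta(M)$ has closed image if and only if $A_k$ has no root of modulus $e^\delta$. Whether or not the image is closed, taking de Rham classes gives an exact sequence
\[
0\longrightarrow(T^<_{k-1}\cap\ker j)^*\longrightarrow\HH^k_\delta(M)\longrightarrow H^k(M)_\delta\longrightarrow0.
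\]
\end{theorem}

The space $\HH^k_\delta(M)$ is infinite dimensional exactly when $b_k>0$. To measure it, we use a version of the regularized trace of \cite{melrose,mrs2}. Let $P^k$ be the orthogonal projection onto $\HH^k_\delta(M)$, let $\phi_R=\min\{1,\max\{0,R-f\}\}$, and set
\begin{equation}\label{E:beta}
\beta_k(\delta)=\lim_{R\to\infty}\big(\Tr(\phi_RP^k)-b_kR\big),\qquad
\ind_\delta(M)=\sum_k(-1)^k\beta_k(\delta).
\end{equation}
When $b_k=0$, the number $\beta_k(\delta)$ is the ordinary dimension of $\HH^k_\delta(M)$.

The formula for $\beta_k(\delta)$ has two more ingredients. Choose cycles $c_1,\dots,c_{b_k}$ which give a $\Lambda$-basis of $H_k(\tilde X)/T_k$, and translate them far enough into the end. The classes of the $\tau^Nc_i$ with $N\ge0$ then span a subspace of $H_k(M)$ of finite codimension, which we call $q_k$. Next, for $z\in\C^*$ let $d_z=d-\ln z\,df\wedge$ on $X$, and let $\Delta_z=d_zd_z^*+d_z^*d_z$. If $z$ is not a root of any of the polynomials $A_l$, the kernel of $\Delta_z$ on $k$-forms has an orthonormal basis $\alpha_1,\dots,\alpha_{b_k}$. Define
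\[
V_k(z)=\Big|\det\Big(\int_{c_i}z^{-f}\alpha_l\Big)\Big|,\qquad v_k(\delta)=\av_\delta\ln V_k,
\]
where $\av_\delta$ is the mean value over the circle $|z|=e^\delta$. If $b_k=0$ then $v_k=0$.

\begin{theorem}\label{T:two}
Let $M$ be any manifold with a periodic end. The function $v_k$ is real analytic on $\R$. For every $\delta\in\R$ the limit \eqref{E:beta} exists, and
\begin{equation}\label{E:dim}
\beta_k(\delta)=q_k-\dim j(T_k^\le)+\dim(T_{k-1}^<\cap\ker j)+v_k'(\delta).
\end{equation}
Consequently, with $g_k(\delta)=\dim j(T_k^\le)-\dim j(T_k^<)$,
\begin{equation}\label{E:ind}
\ind_\delta(M)=\sum_k(-1)^k\big(q_k+v_k'(\delta)-\dim T_k^<-g_k(\delta)\big).
\end{equation}
\end{theorem}

Here $\dim T_k^<$ counts the roots of $A_k$ with $|\lambda|<e^\delta$, and $g_k$ vanishes at non-exceptional weights. Thus the jump formula of \cite{mrs} holds for every $M$. Between the jumps the index is real analytic, but it need not be constant; see Example \ref{X:vary}.

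It was proposed in \cite{mrs} to compare the index of the de Rham complex with the index formula of \cite{mrs2}. Our last theorem does this at every weight. Let
\begin{equation}\label{E:eta}
F(s,z)=\Str\big(df\wedge d_z^*\,e^{-s\Delta_z}\big),\qquad
\eta_\delta(X)=2\int_0^\infty\av_\delta F(s,\cdot)\,ds,
\end{equation}
where $\Str$ is the alternating sum of the traces over the degrees. This is the integral defining the periodic $\eta$-invariant in \cite{mrs2}, written for the operator obtained by wrapping up the weighted complex. At $\delta=0$ that operator is $d+d^*$. Let $\mathcal T(z)$ be the Ray--Singer torsion \cite{rs} of $d_z$. Thus $\ln\mathcal T=\frac12\sum(-1)^kk\,\zeta_k'(0)$, where $\zeta_k$ is the zeta function of $\Delta_z$ on $k$-forms.

\begin{theorem}\label{T:three}
Let $M$ be any manifold with a periodic end. For every $\delta\in\R$ the improper integral \eqref{E:eta} converges, and
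\[
\ind_\delta(M)=\int_Z\eul-\int_Wf\,\eul-\frac{h_\delta+\eta_\delta(X)}2,
\]
where $h_\delta=\sum(-1)^k(2g_k(\delta)-\dim T_k^=)$, and $\eul=0$ if $n$ is odd. At non-exceptional weights, $h_\delta=0$ and $\eta_\delta(X)=2\,\frac d{d\delta}\av_\delta\ln\mathcal T$. At an exceptional weight, $\eta_\delta(X)$ is the mean of its two one-sided limits.
\end{theorem}

The three theorems are proved in Sections \ref{S:closed}, \ref{S:dim} and \ref{S:index}. Section \ref{S:ex} specializes them to the setting of \cite{mrs} and gives examples, including surfaces of infinite genus. It also shows that Theorem \ref{T:two} does not extend to general elliptic complexes.

Several other works are related to ours. For product ends and $\delta=0$, the exact sequence of Theorem \ref{T:one} is the Hodge theorem of Atiyah, Patodi and Singer \cite{aps}. Lott \cite{lott} studied harmonic forms and closedness of the image for geometrically infinite hyperbolic $3$-manifolds. The shape of formula \eqref{E:dim}, an integer plus a sum of centers of localized functions, is known in solid state physics as the surface charge theorem \cite{vks}. There a spectral gap is assumed, which we lack at exceptional weights. Supertraces like $F(s,z)$ and their relation to the Ray--Singer metric were studied by \'Alvarez L\'opez, Kordyukov and Leichtnam \cite{alkl}.


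\section{The closed image property and harmonic forms}\label{S:closed}
We prove Theorem \ref{T:one} by turning it into a question about multiplication by polynomials in a Hardy space. Throughout the paper, $r=e^\delta$.

\subsection{Reduction to cochains}
Choose a smooth triangulation of $X$ in which the image of $\{f=0\}$ is a subcomplex. Lift it to $\tilde X$ and extend it from $\tilde X_+$ over $Z$. We let $t$ act on chains by $\tau_*^{-1}$, and on forms and cochains by $(\tau^{-1})^*$. Then $\langle t\xi,c\rangle=\langle\xi,tc\rangle$, and $t$ moves supports of cochains toward $f=+\infty$.

Call an operator between spaces of $L^2_{\rm loc}$ forms or cochains \emph{local} if the norm of its output on any simplex is at most a fixed multiple of the $L^2$ norm of its input on a neighborhood of fixed radius. Local operators are bounded for every weight. We need the following form of the $L^2$ de Rham theorem; compare \cite{dodziuk,miller}.

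\begin{lemma}\label{L:derham}
On each of $M$ and $\tilde X$ there are local chain maps $I$ from forms to cochains and $J$ from cochains to forms, and local operators $\Theta,\Theta'$ preserving the domain of $d$, such that on that domain
\[
1-JI=d\Theta+\Theta d,\qquad 1-IJ=d\Theta'+\Theta'd.
\]
The operators on $\tilde X$ commute with $t$, and agree with those on $M$ far out on the end. Up to a sign depending on the degree, $I$ induces the de Rham isomorphism.
\end{lemma}

\begin{proof}
We use the \v Cech--de Rham complex \cite[\S\S8--9]{bt} of the cover by open stars of vertices, taking $L^2$ forms on the intersections. Both the forms and the simplicial cochains map into this complex. The two mapping cones are the double complexes with augmented rows and with augmented columns. Write $D$ for the total differential of either cone.

The augmented rows have a local contraction given by a smooth partition of unity. The augmented columns have one as well. Indeed, every non-empty intersection is the open star of a simplex, hence is bi-Lipschitz equivalent to a ball, on which the Poincar\'e lemma holds with an $L^2$ bounded homotopy. All choices can be made periodic on $\tilde X$, and the same on $M$ and $\tilde X$ far out.

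In either case the contraction $\kappa$ satisfies $D\kappa+\kappa D=1+\nu$, where $\nu$ commutes with $D$. The operator $\nu$ is nilpotent because its bidegree is $\pm(1,-1)$. It is also local; for the rows this is because it involves only the differentials of the partition of unity. Thus $\kappa(1+\nu)^{-1}$ is a local contraction of the cone. Its matrix entries provide a local homotopy inverse to the augmentation, together with local homotopies. Composing the two homotopy equivalences proves the lemma.
\end{proof}

The sign will play no role, and we refer to $\langle I\omega,c\rangle$ as the period of a closed form $\omega$ over a cycle $c$.

\subsection{Homology of the end}\label{S:end}
The finite chains on $\tilde X$ form a finitely generated free complex over the principal ideal domain $\Lambda$. This complex therefore has a homogeneous basis $\{c_i,a_\nu,y_\nu\}$ with
\[
\p c_i=\p a_\nu=0,\qquad\p y_\nu=p_\nu(t)\,a_\nu,
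\]
where the $p_\nu$ are monic polynomials, possibly constant, with $p_\nu(0)\ne0$. In degree $k$, the $c_i$ may be any cycles giving a basis of $H_k(\tilde X)/T_k$, and the $a_\nu$ generate $T_k=\bigoplus\Lambda/(p_\nu)$.

For a basis element $x$, let $x^\vee$ be the finitely supported cochain equal to $1$ on $x$ and to $0$ on all other translates of basis elements. Every cochain on $\tilde X$ can be written uniquely as
\[
\xi=\sum_x\xi_x(t)\,x^\vee,\qquad\xi_x(t)=\sum_{N\in\Z}\langle\xi,\tau^Nx\rangle\,t^N .
\]
Its weighted $\ell^2$ norm is equivalent to the $L^2$ norm of $(\xi_x)$ on the circle $|t|=r$. The coboundary is given by $da_\nu^\vee=p_\nu(t)\,y_\nu^\vee$ and $dc_i^\vee=dy_\nu^\vee=0$.

A finite boundary has the form $\sum p_\nu g_\nu a_\nu=\p\sum g_\nu y_\nu$ with $g_\nu\in\Lambda$, and the extreme exponents of $g_\nu$ and $p_\nu g_\nu$ differ by a bounded amount. Hence there is an $R_0>0$ such that every cycle in $\{f\ge R_0\}$ which bounds in $\tilde X$ bounds in $\tilde X_+$. Since $T_k$ is finite dimensional and $\tau_*$ is invertible on it, every class in $T_k$ has representatives arbitrarily far out. Any two representatives in $\{f\ge R_0\}$ are homologous in $M$, and this defines $j:T_k\to H_k(M)$.

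Increase $R_0$ so that the operators of Lemma \ref{L:derham} for $M$ and $\tilde X$ agree on $\{f\ge R_0\}$, and do not connect that region with $\{f\le0\}$. Translating the whole basis, we assume from now on that all $x$ and $x^\vee$ are supported in $\{f\ge R_0\}$.

\begin{lemma}\label{L:split}
We have $H_k(M)=L_k\oplus L_k'$, where $L_k$ has as a basis the classes of the $k$-cycles $\tau^Nc_i$ with $N\ge0$, and $L_k'$ is a finite dimensional space containing $j(T_k)$. In particular, $q_k=\dim L_k'$ is finite.
\end{lemma}

\begin{proof}
The cocycles $t^Nc_i^\vee$ with $N\ge0$ extend by zero to $M$. They are dual to the $\tau^Nc_i$ and vanish on $j(T_k)$, and only finitely many of them are non-zero on a given cycle. Taking for $L_k'$ their common kernel gives the splitting.

Let $c$ be a cycle in $M$. The numbers $\langle t^Ny_\nu^\vee,c\rangle$ vanish for large $N$, and $\langle t^Np_\nu(t)y_\nu^\vee,c\rangle=0$ for $N\ge0$. Since $p_\nu(0)\ne0$, they vanish for all $N\ge0$. Therefore
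\[
c-\sum_x\sum_{N\ge0}\langle t^Nx^\vee,c\rangle\,\tau^Nx
\]
is a cycle whose class agrees with that of $c$ modulo $L_k+j(T_k)$. It is supported in a compact set independent of $c$, because the displayed linear operation kills all simplices which are far enough out. Thus $L_k+j(T_k)$, and with it $L_k$, has finite codimension.
\end{proof}

\subsection{Proof of Theorem \ref{T:one}}
Let $C^*_\delta(M)$ be the complex of weighted $\ell^2$ cochains and $H^*_\delta$ its cohomology, with the quotient topology. By Lemma \ref{L:derham}, $\HH^k_\delta(M)$ is isomorphic to the quotient of $H^k_\delta$ by the closure of zero. That closure is trivial exactly when $d$ has closed image in $\Omega^k_\delta(M)$.

Let $\Hardy=\{\sum_{N\ge0}g_Nt^N:\sum|g_N|^2r^{2N}<\infty\}$ be the Hardy space of the disk $|t|<r$. Put $\mathcal A=\Hardy[t^{-1}]$ and $Q=\C((t))/\mathcal A$. The quotient of the complex of all cochains on $M$ by $C^*_\delta(M)$ is $\bigoplus_xQ\,x^\vee$. Since each $p_\nu$ acts surjectively on $Q$, this quotient has cohomology
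\[
\Hom_\Lambda(H_k(\tilde X),Q)=Q^{b_k}\oplus\Hom_\Lambda(T_k,Q).
\]
A class $\alpha\in H^k(M)$ maps to the homomorphism $[c]\mapsto\sum_{N\gg0}\langle\alpha,\tau^Nc\rangle t^N$. The kernel of this map is $H^k(M)_\delta$ by definition.

Factor $p=p_\nu$ as $p^<p^=p^>$ according to the moduli of its roots. Note that $\Hom_\Lambda(\Lambda/(p),Q)\cong\mathcal A/p\mathcal A$, and likewise for each factor. The three factors behave as follows.
\begin{itemize}
\item The polynomial $p^>$ is invertible on $\Hardy$, hence on $\mathcal A$.
\item Taking jets at the roots identifies $\mathcal A/p^<\mathcal A$ with $\Lambda/(p^<)$.
\item If $p^=\ne1$, then $p^=\Hardy$ is dense in $\Hardy$ and does not contain $1$. An operator range of finite codimension is closed, so $p^=\Hardy$ has infinite codimension. As $\Hardy\cap p^=\mathcal A=p^=\Hardy$, the space $\mathcal A/p^=\mathcal A$ is infinite dimensional.
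\end{itemize}
Thus $\Hom_\Lambda(T_k,Q)=(T_k^<)^*\oplus\Hom_\Lambda(T_k^=,Q)$, where a linear functional $\psi$ corresponds to the homomorphism $a\mapsto\sum_{N\ge0}\psi(\tau_*^Na)t^N$. The long exact cohomology sequence becomes
\begin{multline*}
H^{k-1}(M)\to Q^{b_{k-1}}\oplus(T_{k-1}^<)^*\oplus\Hom_\Lambda(T_{k-1}^=,Q)\\
\to H^k_\delta\to H^k(M)_\delta\to0.
\end{multline*}
The cocycles $\sum g_ic_i^\vee$ with $g_i\in\C[[t]]$ map onto the first summand. The other two components of the image of $\alpha\in H^{k-1}(M)$ depend only on $j^*\alpha$, which lies in a finite dimensional space, and the middle one is the restriction of $j^*\alpha$ to $T^<_{k-1}$. Let $\mathcal N\subset H^k_\delta$ be the image of the third summand. It follows that $\mathcal N=0$ if and only if $T^=_{k-1}=0$, and that
\[
0\to(T^<_{k-1}\cap\ker j)^*\to H^k_\delta/\mathcal N\to H^k(M)_\delta\to0
\]
is exact. It remains to show that $\mathcal N$ is the closure of zero.

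An element of $\mathcal N$ is represented by $\sum p_\nu\xi_\nu\,y_\nu^\vee$ with $\xi_\nu\in\C[[t]]$ and $p_\nu^=\xi_\nu\in\Hardy$. We can approximate $p_\nu^=\xi_\nu$ in $\Hardy$ by $p_\nu^=g_\nu$ with $g_\nu$ a polynomial. The representative is then a limit of the coboundaries $d\sum g_\nu a_\nu^\vee$. Hence $\mathcal N$ lies in the closure of zero.

Conversely, a class in the closure of zero vanishes on all finite cycles. After subtracting an element of $\mathcal N$, we may assume that it is the image of some $\psi\in(T_{k-1}^<)^*$. Extend $\psi$ by zero on $T_{k-1}^=\oplus T_{k-1}^>$. The class is represented by $d\xi$, where
\[
\xi=\sum_\nu\sum_{N\ge0}\psi(\tau_*^N[a_\nu])\,t^Na_\nu^\vee .
\]
We must show that $\psi([a])=0$ for all $[a]\in T_{k-1}^<\cap\ker j$.

Choose a polynomial $p$ which annihilates $[a]$ and has all its roots in $0<|\lambda|<r$. Taking the cycle $a$ far enough out, we have $p(t)a=\p y$ and $a=\p y'$ for finite chains $y$ in $\tilde X_+$ and $y'$ in $M$. Expand $1/p(t)$ in powers of $t^{-1}=\tau_*$, and let $\pi_N$ be the sum of the terms up to $\tau_*^N$. The coefficient of $\tau_*^m$ is $O(\rho^m)$ for some $\rho<r$. Therefore the chains $\Gamma_N=\pi_Ny-y'$ converge, as bounded functionals on $C^k_\delta(M)$, to a locally finite cycle $\Gamma$. This functional vanishes on the closure of the coboundaries, so $\langle d\xi,\Gamma\rangle=0$.

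On the other hand, $\p\Gamma_N=-(1-p\pi_N)a$, and $1-p\pi_N$ involves only the powers $\tau_*^m$ with $m>N-\deg p$. For large $N$ we obtain
\[
\langle d\xi,\Gamma_N\rangle=-\psi\big((1-p\pi_N)[a]\big)=-\psi([a]).
\]
Hence $\psi([a])=0$, and Theorem \ref{T:one} is proved. \qed

\begin{corollary}\label{C:period}
The bounded map
\[
\Pi:\HH^k_\delta(M)\to\ell^2(\Z_{\ge0})^{b_k},\qquad\Pi\omega=\big(r^N\langle I\omega,\tau^Nc_i\rangle\big)_{i,N},
\]
is surjective, and $\dim\ker\Pi=q_k-\dim j(T_k^\le)+\dim(T_{k-1}^<\cap\ker j)$.
\end{corollary}

\begin{proof}
If $[a]$ lies in the generalized $\lambda$-eigenspace of $T_k$, then $r^N\langle\alpha,\tau^Na\rangle$ equals $(r/\lambda)^N$ times a polynomial in $N$ for large $N$. These sequences are square summable for all $[a]\in T_k$ exactly when $\alpha$ vanishes on $j(T_k^\le)$. Lemma \ref{L:split} now gives $H^k(M)_\delta\cong\ell^2(\Z_{\ge0})^{b_k}\oplus(L_k'/j(T_k^\le))^*$, and the claim follows from Theorem \ref{T:one}.
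\end{proof}


\section{The dimension calculation}\label{S:dim}
In this section we compare $P^k$, modulo trace class operators, with an explicit idempotent built from harmonic forms on $\tilde X$. The comparison does not use a spectral gap, so it applies at every weight.

\subsection{The Fourier--Laplace transform}
As in \cite{taubes,mrs2}, a form $\omega$ on $\tilde X$ determines the forms
\[
\hat\omega_z=\sum_{N\in\Z}(\tau^N)^*(z^f\omega)
\]
on $X$. This transform is an isometry from the weighted space $L^2_\delta(\tilde X)$ onto the direct integral of the spaces $L^2(X)$ over the circle $|z|=r$, with inverse $\omega=\av_\delta(z^{-f}\hat\omega_z)$. It carries $d$ to $d_z$, and $t$ to multiplication by $z$. Changing the branch of $\ln z$ multiplies $\hat\omega_z$ by a power of the unitary function $e^{2\pi if}$, and affects none of the constructions below.

Let $C_z$ be the finite dimensional complex with $\C$-basis $\{x^\vee\}$ and differential $a_\nu^\vee\mapsto p_\nu(z)y_\nu^\vee$. Define
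\[
I_z\alpha=\sum_x\langle I(z^{-f}\alpha),x\rangle\,x^\vee,\qquad
J_zx^\vee=\widehat{(Jx^\vee)}_z,\qquad\Theta_z=z^f\Theta z^{-f}.
\]
These operators are bounded on $L^2$ and holomorphic in $\ln z$. Apply Lemma \ref{L:derham} to the forms and cochains on which $t$ acts as $z$. It shows that $I_z$ and $J_z$ are homotopy inverse chain maps, with $1-J_zI_z=d_z\Theta_z+\Theta_zd_z$.

The kernel of $\Delta_z$ jumps at the roots of the polynomials $A_l$, so we single out a subspace of constant dimension. In degree $k$, let $\mathcal Z_z$ consist of the $\alpha\in\ker d_z$ for which all $a^\vee$-components of $I_z\alpha$ vanish. Let $\mathcal B_z$ be the sum of $\im d_z$ and the span of the $J_zy_\nu^\vee$. Put $\mathcal E_z=\mathcal Z_z\cap\mathcal B_z^\perp$, and let $P_z$ be the orthogonal projection onto $\mathcal E_z$.

\begin{lemma}\label{L:bundle}
For every $z\in\C^*$ we have $\mathcal Z_z=\mathcal E_z\oplus\mathcal B_z$. The periods of $z^{-f}\alpha$ over the $c_i$ vanish on $\mathcal B_z$ and identify $\mathcal E_z$ with $\C^{b_k}$. The projection $P_z$ is real analytic in $\ln z$, and $\mathcal E_z=\ker\Delta_z$ away from the roots.
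\end{lemma}

\begin{proof}
The coboundaries of $C_z$ lie in the span of the $y_\nu^\vee$, and $I_zJ_z$ changes a cocycle by a coboundary. Hence $I_z\mathcal B_z$ lies in that span. This shows that $\mathcal B_z\subset\mathcal Z_z$ and that the periods vanish on $\mathcal B_z$. For the same reason, the forms $J_zc_i^\vee$ belong to $\mathcal Z_z$ and have the identity as their period matrix. If $\alpha\in\mathcal Z_z$ has zero periods, then $\alpha=J_zI_z\alpha+d_z\Theta_z\alpha\in\mathcal B_z$. Since $\mathcal B_z$ is closed, this proves the first two assertions.

The space $\mathcal E_z$ is the kernel of the self-adjoint operator with quadratic form
\[
(\Delta_z\alpha,\alpha)+\sum_\nu|(I_z\alpha)_{a_\nu}|^2+\sum_\nu|(\alpha,J_zy_\nu^\vee)|^2 .
\]
These operators form a real analytic family with fixed domain and compact resolvent, and their kernels have constant dimension. Thus $P_z$ is locally a Riesz projection over a fixed contour, so it is real analytic. Finally, if no $p_\nu(z)$ vanishes, then $\mathcal Z_z=\ker d_z$ and $\mathcal B_z=\im d_z$.
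\end{proof}

It follows that $V_k$ extends to a positive real analytic function on $\C^*$. In particular, $v_k$ is real analytic on $\R$.

\subsection{Localized harmonic forms}
Fix $\delta$ and $k$, and write $(\cdot,\cdot)_\delta$ for the weighted inner product. The operator $U=r^{-1}t$ is unitary on $L^2_\delta(\tilde X)$. Call a form on $\tilde X$ \emph{localized} if it lies in $L^2_{\delta-\ep}\cap L^2_{\delta+\ep}$ for some $\ep>0$. The letter $\ep$ will denote a positive constant, which may decrease from line to line.

Let $\gamma_i$ be the compactly supported $L^2$ form such that $\langle I\omega,c_i\rangle=(\omega,\gamma_i)_\delta$ for all $\omega$. Then
\begin{equation}\label{E:gamma}
r^N\langle I\omega,\tau^Nc_i\rangle=(\omega,U^N\gamma_i)_\delta,
\end{equation}
and $(I_z\alpha)_{c_i}=(\alpha,\hat\gamma_{i,z})$ when $|z|=r$. By Lemma \ref{L:bundle}, the forms $\hat u_{i,z}=P_z\hat\gamma_{i,z}$ are a basis of $\mathcal E_z$ for $|z|=r$. Let $\hat w_{i,z}\in\mathcal E_z$ be the dual basis, which is the basis with identity period matrix. The inverse transforms $u_i$ and $w_i$ are closed and coclosed in $L^2_\delta(\tilde X)$. They are localized, because the Fourier coefficients of a real analytic function on a circle decay exponentially.

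\begin{lemma}\label{L:center}
We have $v_k'(\delta)=-\Re\sum_i(fw_i,u_i)_\delta$.
\end{lemma}

\begin{proof}
Since $w_i$ is localized, its transform is holomorphic in $\ln z$ on an annulus around $|z|=r$. By holomorphy, the forms $\hat w_{i,z}$ lie in $\mathcal Z_z$ and have identity period matrix throughout this annulus. Therefore $V_k(z)^{-2}$ is the Gram determinant of the forms $P_z\hat w_{i,z}$. The orthogonal remainders $(1-P_z)\hat w_{i,z}$ vanish on the circle. Hence, to first order along the circle, $V_k(z)^{-2}$ agrees with the Gram determinant of the $\hat w_{i,z}$ themselves.

The derivative of $\hat w_{i,z}$ with respect to $\ln|z|$ is the transform of $fw_i$. The logarithmic derivative of the Gram determinant is therefore $2\Re\sum_i(\widehat{(fw_i)}_z,\hat u_{i,z})$. Averaging over the circle gives the result.
\end{proof}

Let $\mathcal Z_+\subset L^2_\delta(\tilde X)$ be the closure of the space of closed forms with compact support in the interior of $\tilde X_+$. Let $\mathcal B_+$ be the closure of the space of differentials of forms with such support.

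\begin{lemma}\label{L:approx}
Let $\omega$ be a closed localized form. As $N\to\infty$, the distance from $U^N\omega$ to $\mathcal Z_+$ is $O(e^{-\ep N})$. If $\omega$ lies in the closure of $\im d$, the same holds for the distance to $\mathcal B_+$.
\end{lemma}

\begin{proof}
Write $\omega=d\Theta\omega+JI\omega$. Both $\Theta\omega$ and $d\Theta\omega$ are localized. Multiplying $U^N\Theta\omega$ by a fixed cutoff function, equal to $0$ near $\{f\le0\}$ and to $1$ on $\{f\ge1\}$, changes its differential by $O(e^{-\ep N})$. Cutting off near infinity as well, we see that $U^Nd\Theta\omega$ is within $O(e^{-\ep N})$ of $\mathcal B_+$.

The coefficients $\xi_x(t)$ of $\xi=I\omega$ are holomorphic on an annulus around $|t|=r$. Since $d\xi=0$, we have $p_\nu\xi_{a_\nu}=0$, so $\xi_{a_\nu}=0$. If $g$ is holomorphic on such an annulus, then $r^{-N}t^Ng$ is within $O(e^{-\ep N})$ of $\Hardy$. The first assertion follows, because $J$ maps $\Hardy\,c_i^\vee$ and $\Hardy\,y_\nu^\vee$ into $\mathcal Z_+$.

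If $\omega$ lies in the closure of $\im d$, its periods vanish, so $\xi_{c_i}=0$. Write $\xi_{y_\nu}=p_\nu^<p_\nu^>g_\nu$ with $g_\nu$ holomorphic on a smaller annulus. Then $r^{-N}t^N\xi_{y_\nu}$ is within $O(e^{-\ep N})$ of $p_\nu^<p_\nu^>\Hardy$. Since $p_\nu^=\C[t]$ is dense in $\Hardy$, the space $p_\nu^<p_\nu^>\Hardy$ is contained in the closure of $p_\nu\C[t]$. It remains to note that $J(p_\nu g\,y_\nu^\vee)=dJ(g\,a_\nu^\vee)\in\mathcal B_+$ for every polynomial $g$.
\end{proof}

Regard $L^2_\delta(M)$ and $L^2_\delta(\tilde X)$ as subspaces of $\mathbb L=L^2_\delta(Z)\oplus L^2_\delta(\tilde X)$, and $P=P^k$ as a projection in $\mathbb L$.

\begin{proposition}\label{P:approx}
We have $\|PU^N\gamma_i-U^Nu_i\|=O(e^{-\ep N})$ as $N\to\infty$.
\end{proposition}

\begin{proof}
The map $\omega\mapsto e^{2\delta f}*\omega$ is an isometry from $L^2_\delta$ to $L^2_{-\delta}$. It intertwines the two unitary shifts, and carries the weighted adjoint $d^*$ to $\pm d$. So Lemma \ref{L:approx}, applied at the weight $-\delta$, gives the same statements with $d^*$ in place of $d$.

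Since $u_i$ is closed and coclosed, $U^Nu_i$ is exponentially close to each of the subspaces $\ker d$ and $(\im d)^\perp$ of $L^2_\delta(M)$. The projections onto these subspaces commute, and their product is $P$. Hence $PU^Nu_i-U^Nu_i=O(e^{-\ep N})$.

Away from the roots, $\hat\gamma_{i,z}-\hat u_{i,z}$ is orthogonal to $\ker\Delta_z$ and to $\im d_z$, hence to $\ker d_z$. Thus the localized form $\gamma_i-u_i$ lies in the closure of $\im d^*$ on $\tilde X$. By the second part of Lemma \ref{L:approx} for $d^*$, the form $U^N(\gamma_i-u_i)$ is exponentially close to $\im d^*$ on $M$. That subspace is annihilated by $P$, so $PU^N(\gamma_i-u_i)=O(e^{-\ep N})$.
\end{proof}

\subsection{Proof of Theorem \ref{T:two}}
Let $S,S':\ell^2(\Z)^{b_k}\to\mathbb L$ send the standard basis vectors to $U^Nu_i$ and $U^Nw_i$, respectively. The Fourier--Laplace transform shows that these operators are bounded, that $G=S^*S$ is a convolution operator with invertible real analytic symbol, and that $S'=SG^{-1}$. Let $E$ be the projection onto $\ell^2(\Z_{\ge0})^{b_k}$. The matrix entries of $G^{\pm1}$ decay exponentially off the diagonal, so the commutators $[G^{\pm1},E]$ are trace class. We write $\equiv$ for equality modulo trace class operators.

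Let $B=\Pi^*$, viewed as an operator into $\mathbb L$. By \eqref{E:gamma}, it sends the standard basis vectors to $PU^N\gamma_i$. An operator whose columns have summable norms is trace class, so Proposition \ref{P:approx} gives $B\equiv B_0$, where $B_0=SE$. By Corollary \ref{C:period}, the operator $B^*B$ is invertible. From $B^*B\equiv EGE$ we get $(B^*B)^{-1}\equiv EG^{-1}E$, and therefore
\[
C:=(B^*B)^{-1}B^*\;\equiv\;EG^{-1}S^*=E(S')^*=:C_0 .
\]
Both $CB$ and $C_0B_0$ are the identity of $\ell^2(\Z_{\ge0})^{b_k}$. By cyclicity of the trace,
\begin{align*}
\Tr(BC-B_0C_0)&=\Tr\big((B-B_0)C\big)+\Tr\big(B_0(C-C_0)\big)\\
&=\Tr(CB-C_0B_0)=0 .
\end{align*}
Now $P-BC$ is the orthogonal projection onto $\ker\Pi$. Hence $P-B_0C_0$ is trace class, with trace $\dim\ker\Pi$. Since $\phi_R\to1$ strongly on $\mathbb L$,
\[
\lim_{R\to\infty}\big(\Tr(\phi_RP)-\Tr(\phi_RB_0C_0)\big)=\dim\ker\Pi .
\]
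Here $\phi_RB_0$ is trace class because the $u_i$ are localized. Using the identity $\sum_{N\ge0}\phi_R\circ\tau^N=\max\{0,R-f\}$, we compute
\begin{align*}
\Tr(\phi_RB_0C_0)&=\sum_i\sum_{N\ge0}(\phi_RU^Nu_i,U^Nw_i)_\delta
=\sum_i\big(\max\{0,R-f\}\,u_i,w_i\big)_\delta\\
&=b_kR-\sum_i(fu_i,w_i)_\delta+o(1).
\end{align*}
The last step uses $(u_i,w_i)_\delta=1$ and localization. Since $\Tr(\phi_RP)$ is real, Lemma \ref{L:center} gives $\beta_k(\delta)=\dim\ker\Pi+v_k'(\delta)$. By Corollary \ref{C:period}, this is \eqref{E:dim}. Formula \eqref{E:ind} follows from $\dim(T_k^<\cap\ker j)=\dim T_k^<-\dim j(T_k^<)$ and $T_n=0$. \qed


\section{The index calculation}\label{S:index}
At non-exceptional weights we follow the heat equation method of \cite{melrose,mrs2}, with Theorem \ref{T:one} replacing the Fredholm property. The exceptional weights need a separate argument. Note that $\av_\delta F$ is real, because $F(s,\bar z)=\overline{F(s,z)}$.

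\subsection{Non-exceptional weights}
Conjugation by $e^{\delta f}$ turns the weighted complex into the unweighted $L^2$ complex with differential $\mathbf d=d-\delta\,df\wedge$. Let $\Delta$ be its Laplacian. We use two known facts about the heat kernels.

First, as $s\to0$, the pointwise supertrace of $e^{-s\Delta}$ converges to the Euler form, uniformly on compact sets. This is the local index theorem for the de Rham complex perturbed by a real closed $1$-form; see \cite[Theorem 1.5]{alg}. Second, the kernels of $e^{-s\Delta}$ and $\mathbf d^*e^{-s\Delta}$ on $M$ differ from those on $\tilde X$ by $O(e^{-cf(x)^2/s})$ at a diagonal point $(x,x)$ with $f(x)\ge1$, uniformly for bounded $s$. This follows from finite propagation speed and bounded geometry \cite{cgt}; compare \cite{mrs2}.

\begin{proposition}\label{P:regular}
If $\delta$ is not exceptional, then \eqref{E:eta} converges, and
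\[
\ind_\delta(M)=\int_Z\eul-\int_Wf\,\eul-\frac12\,\eta_\delta(X),\qquad
\eta_\delta(X)=2\,\frac d{d\delta}\av_\delta\ln\mathcal T .
\]
Moreover, $\av_\delta F(s,\cdot)=O(s^{-1/2})$ as $s\to0$, locally uniformly in $\delta\in\R$.
\end{proposition}

\begin{proof}
Let $\mathbf k_s$ and $\tilde{\mathbf k}_s$ be the supertrace densities of $e^{-s\Delta}$ on $M$ and $\tilde X$. The latter is periodic, and its integral over $W$ is $\av_\delta\Str e^{-s\Delta_z}=\chi(X)=\sum(-1)^kb_k$. Hence $\Str(\phi_Re^{-s\Delta})-\chi(X)R$ converges, as $R\to\infty$, to
\[
\Sigma(s)=\int_Z\mathbf k_s-\int_Wf\,\tilde{\mathbf k}_s+\int_{\tilde X_+}(\mathbf k_s-\tilde{\mathbf k}_s).
\]
The two facts above show that $\Sigma(s)\to\int_Z\eul-\int_Wf\,\eul$ as $s\to0$.

The supertrace of the supercommutator of $\mathbf d$ with $\phi_R\mathbf d^*e^{-s\Delta}$ is zero. Writing $\mathbf 1_R$ for the characteristic function of $\{R-1\le f<R\}$, we obtain
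\[
\frac d{ds}\Str(\phi_Re^{-s\Delta})=\Str(d\phi_R\wedge\mathbf d^*e^{-s\Delta})=-\Str(\mathbf 1_R\,df\wedge\mathbf d^*e^{-s\Delta}).
\]
For fixed $s$, the last supertrace converges as $R\to\infty$ to its analogue on $\tilde X$. By the Fourier--Laplace transform, that analogue is $\av_\delta F(s,\cdot)$.

By Theorem \ref{T:one}, $\mathbf d$ has closed image in every degree, so the non-zero spectrum of $\Delta$ is bounded away from zero. For $s\ge s_0>0$, write
\[
\mathbf d^*e^{-s\Delta}=e^{-s_0\Delta/4}\,\big(\mathbf d^*e^{-(s-s_0/2)\Delta}\big)\,e^{-s_0\Delta/4}.
\]
The middle factor has norm $O(e^{-cs})$, and the Hilbert--Schmidt norm of $\mathbf 1_Re^{-s_0\Delta/4}$ is bounded independently of $R$. We may therefore integrate over $[s_0,\infty)$ and let $R\to\infty$ by dominated convergence. This gives
\[
\ind_\delta(M)=\Sigma(s_0)-\int_{s_0}^\infty\av_\delta F(s,\cdot)\,ds .
\]
Letting $s_0\to0$ proves the convergence of \eqref{E:eta} and the index formula.

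As $s\to0$, the function $\av_\delta F$ has the usual asymptotic expansion in integer powers of $s^{1/2}$. The expansion is locally uniform in $\delta$ and has continuous coefficients. The convergence just proved forces the coefficients of the non-integrable powers to vanish for non-exceptional $\delta$, hence for all $\delta$. This proves the last assertion.

Finally, let $\mathsf N$ multiply $k$-forms by $k$, and let a dot denote the derivative with respect to $\ln|z|$. We have $\dot d_z=-df\wedge$ and $[\mathsf N,\dot d_z]=\dot d_z$, so
\begin{align*}
\big(\Str(\mathsf Ne^{-s\Delta_z})\big)^{\textstyle\cdot}
&=-2s\Re\Str\big(\mathsf N(\dot d_zd_z^*+d_z^*\dot d_z)e^{-s\Delta_z}\big)\\
&=2s\Re F(s,z).
\end{align*}
The kernels of $\Delta_z$ have constant dimension near a non-exceptional circle. Taking Mellin transforms, we find
\[
\frac d{d\delta}\av_\delta\sum_k(-1)^kk\,\zeta_k(\sigma)=\frac2{\Gamma(\sigma)}\int_0^\infty s^\sigma\av_\delta F(s,\cdot)\,ds .
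\]
The integral converges absolutely for $\Re\sigma>-1/2$. Differentiating at $\sigma=0$ gives the formula for $\eta_\delta(X)$.
\end{proof}

\subsection{Exceptional weights}
We first write $\dot d_z$ as a commutator with a family having only simple poles. A related device is the meromorphic homotopy resolvent of \cite{ma}.

\begin{lemma}\label{L:K}
There is a family $K_z$ of bounded operators of degree zero on $L^2$ forms on $X$, meromorphic in $\ln z$ with at most simple poles at the roots of the $A_l$, such that $F(s,z)=\Str(K_z\Delta_ze^{-s\Delta_z})$ away from the roots.
\end{lemma}

\begin{proof}
Let $\kappa_z$ act on $C_z$ by multiplying $a_\nu^\vee$ by $zp_\nu'(z)/p_\nu(z)$ and annihilating the other basis vectors. Its poles are simple. The commutator of the differential of $C_z$ with $\kappa_z$ is the derivative of that differential. Hence, differentiating the identity which says that $J_z$ is a chain map, we get
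\[
\dot d_zJ_zI_z=[d_z,\,J_z\kappa_zI_z-\dot J_zI_z].
\]
Since $\dot d_z$ anticommutes with $d_z$, we also have $\dot d_z(1-J_zI_z)=-[d_z,\dot d_z\Theta_z]$. Thus $\dot d_z=[d_z,K_z]$ on the domain of $d_z$, where
\[
K_z=J_z\kappa_zI_z-\dot J_zI_z-\dot d_z\Theta_z .
\]
Substitute this into $F=-\Str(\dot d_zd_z^*e^{-s\Delta_z})$. Graded cyclicity of the supertrace gives $F=\Str(K_z(d_zd_z^*+d_z^*d_z)e^{-s\Delta_z})$.
\end{proof}

\begin{proposition}\label{P:exceptional}
At an exceptional weight, the integral \eqref{E:eta} converges to the mean of the two one-sided limits of $\eta_\delta(X)$.
\end{proposition}

\begin{proof}
By Proposition \ref{P:regular}, the integral over $0<s\le1$ is continuous in $\delta$, so we only need to consider $s\ge1$. Let $P_z$ now denote the sum, over all degrees, of the projections of Lemma \ref{L:bundle}. Put
\[
\Phi(s,z)=\Str\big(K_z(e^{-s\Delta_z}-P_z)\big).
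\]
Away from the roots, $\int_1^{s_1}F\,ds=\Phi(1,z)-\Phi(s_1,z)$, and $\Phi(s_1,z)\to0$ locally uniformly as $s_1\to\infty$. At a non-exceptional weight, the integral of $\av_\delta F$ over $s\ge1$ is therefore $\av_\delta\Phi(1,\cdot)$.

Because $P_z$ is smooth across a root $\lambda$, the function $\Phi(s,z)$ is a constant multiple of $(z-\lambda)^{-1}$ plus a bounded function near $\lambda$. By the Sokhotski--Plemelj formula, the mean of the one-sided limits of $\av_\delta\Phi(1,\cdot)$ at an exceptional weight is the principal value of the same average. It remains to prove that the principal value of $\av_\delta\Phi(s,\cdot)$ tends to zero as $s\to\infty$.

It suffices to consider a short arc $z=\lambda e^{i\theta}$ around a root. By Rellich's theorem \cite[Chapter VII]{kato}, the eigenvalues of $\Delta_z$ near zero, and an orthonormal system of eigenforms for them, can be chosen analytic in $\theta$. We split $\Phi$ into three parts accordingly.

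The eigenvalues which vanish identically cancel the term $P_z$.

The part of the spectrum bounded away from zero contributes $\theta^{-1}g_s(\theta)$, where $g_s\to0$ in $C^1$. To see this, factor off $e^{-\Delta_z}$, which is smooth in trace norm, and express the remaining exponential by a resolvent integral over a contour in a half-plane $\Re\mu\ge c>0$. The principal value of this contribution therefore tends to zero.

Each remaining eigenvalue is non-negative and has an isolated zero at $\theta=0$. It equals $y^{2m}$, for some $m\ge1$, in a suitable analytic coordinate $y$ on the arc. Principal values at a simple pole do not depend on the coordinate, so its contribution has the form
\[
\mathrm{p.v.}\int\Big(\frac cy+g(y)\Big)e^{-sy^{2m}}\,dy,
\]
with $c$ and the bounded function $g$ independent of $s$. The singular term is odd, so it integrates to zero over a symmetric interval. Everything else tends to zero by dominated convergence.
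\end{proof}

\subsection{Proof of Theorem \ref{T:three}}
Propositions \ref{P:regular} and \ref{P:exceptional} prove everything except the index formula at an exceptional weight. At such a weight, they show that the mean of the one-sided limits of the index is $\int_Z\eul-\int_Wf\,\eul-\frac12\eta_\delta(X)$. By \eqref{E:ind} and the continuity of $v_k'$, that mean also equals
\[
\sum_k(-1)^k\Big(q_k+v_k'(\delta)-\dim T_k^<-\frac12\dim T_k^=\Big)=\ind_\delta(M)+\frac12\,h_\delta .
\]
This completes the proof. \qed


\section{Discussion and examples}\label{S:ex}
Suppose first that $H_*(M)$ is finite dimensional, as in \cite{mrs}. Then $q_k=\dim H_k(M)$ and $v_k=0$, and no regularization is involved. Formula \eqref{E:dim} gives the dimension of $\HH^k_\delta(M)$ at every weight. At non-exceptional weights, \eqref{E:ind} reduces to
\[
\ind_\delta(M)=\chi(M)-\sum_k(-1)^k\,\#\{\lambda\mid A_k(\lambda)=0,\ |\lambda|<e^\delta\},
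\]
with roots counted with multiplicity. If $n$ is even, the Hodge star shows that the index is an even function of $\delta$, whence $\sum(-1)^k\deg A_k=0$. Theorem \ref{T:three} then evaluates the integral \eqref{E:eta} for the operator $d+d^*$ itself:
\[
\eta_0(X)=2\Big(\int_Z\eul-\int_Wf\,\eul-\chi(M)\Big)-\sum_k(-1)^k\sum_{A_k(\lambda)=0}\sign\ln|\lambda| .
\]

\begin{example}
For a product end $[0,\infty)\times Y$ and $\delta=0$, we have $T_k=T_k^=$, and this space is $H_k(Y)$. Theorem \ref{T:one} identifies the $L^2$ harmonic forms with the kernel of $H^k(M)\to H^k(Y)$. This is the image of compactly supported cohomology, as in \cite{aps}.

That description fails for periodic ends. Take the $4$-manifold $X$ obtained in \cite[Section 4]{mrs} by surgery on Fox's $2$-knot, and cap off one half of $\tilde X$ by $D^2\times S^2$. Then $H_*(M)=H_*(S^2)$, the map $j$ vanishes on $T_1$, and it is an isomorphism on $T_2$. For one of the two ends of $\tilde X$ we have $A_1=t-2$ and $A_2=t-1/2$, and \eqref{E:dim} gives $\HH^2_0(M)=0$. For the other end the two polynomials are interchanged, and $\dim\HH^2_0(M)=2$. In both cases the intersection form is zero, and so is the image of $H^2_c(M)$ in $H^2(M)$.
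\end{example}

\begin{example}
Let $X$ be a surface of genus $g\ge2$, with $\tilde X$ and $M$ connected. Then $M$ has infinite genus, $b_1=2g-2$, and $b_0=b_2=0$. The module $T_1$ is spanned by the curve $\{f=0\}$, which bounds $Z$, so $j(T_1)=0$. The map $j$ is injective on $T_0=\C$. Thus $\delta=0$ is the only exceptional weight, and $\beta_1(\delta)=q_1+v_1'(\delta)$ is analytic on all of $\R$.

Suppose that $f$ is harmonic, and let $x_1,\dots,x_{2g-2}\in W$ be the zeros of $df$, listed with multiplicity. Under the Hodge star, the operators $\Delta_z$ in degrees $0$ and $2$ differ by a multiple of the Laplacian of $f$, so they coincide. Hence $\mathcal T=1$ and $\eta_\delta(X)=0$. The Gauss curvature equals $\operatorname{div}\nabla\ln|df|$ minus $2\pi$ times the sum of the point masses at the $x_i$. Green's formula on $W$ and the Gauss--Bonnet formula on $Z$ then give
\[
\int_Z\eul-\int_Wf\,\eul=\chi(Z)+\sum_if(x_i).
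\]
By \eqref{E:dim}, $\beta_0+\beta_2=1$ for $\delta\ne0$. Theorem \ref{T:three} and continuity now yield
\[
\beta_1(\delta)=1-\chi(Z)-\sum_if(x_i)\qquad\text{for all }\delta\in\R .
\]
\end{example}

\begin{example}\label{X:vary}
Suppose that $\chi(X)\ne0$ and that $f$ is a Morse function. We claim that, after an arbitrarily small periodic perturbation of $f$, the index is not constant on any interval of weights.

Let $P_z$ be the sum of the projections of Lemma \ref{L:bundle} over all degrees. The pointwise supertrace of $P_z$, averaged over $|z|=1$, has integral $\chi(X)$. So there is a smooth real function $u$ on $X$, vanishing near the zeros of $df$ and near the image of $\{f=0\}$, such that $m(\delta)=\av_\delta\Str(uP_z)$ is non-zero at $\delta=0$.

Replace $f$ by $f+\ep u$. The Gram determinant argument of Lemma \ref{L:center} shows that the derivative of $\sum(-1)^kv_k(\delta)$ at $\ep=0$ is $-\delta\,m(\delta)$. If the claim failed, then by analyticity $\sum(-1)^kv_k$ would be affine in $\delta$ for all small $\ep$, and $m$ would be constant. However, for $z=e^{\delta+i\theta}$ we have
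\[
\Delta_z=\Delta_{e^{i\theta}}+\delta^2|df|^2+\delta\mathcal R,
\]
with $\mathcal R$ a fixed bundle endomorphism. Unit forms $\alpha\in\ker\Delta_z$ therefore satisfy $\int|df|^2|\alpha|^2=O(1/\delta)$. Hence $m(\delta)\to0$ as $\delta\to\infty$, a contradiction.
\end{example}

\begin{remark}
Unlike the Fredholm jump formula \cite{ma}, Theorem \ref{T:two} has no analogue for general end-periodic elliptic complexes. Let $M$ be connected with some $b_k>0$, and let $\psi\ge0$ be a non-zero smooth function with compact support. The elliptic operators $d+d^*$ and $d+d^*+i\psi$, acting on forms of all degrees, agree outside a compact set. The first has an infinite dimensional $L^2$ kernel, with $\sum b_k$ dimensions per segment of the end. If $\omega$ is in the $L^2$ kernel of the second, then pairing the equation with $\omega$ and taking imaginary parts gives $\psi\omega=0$. So $\omega$ is harmonic and vanishes on an open set, and $\omega=0$ by unique continuation. For a general operator, then, the end does not determine even the leading term in \eqref{E:beta}.
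\end{remark}


\end{document}
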